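\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Positive ground states with positron-electron interaction]
{A short construction of positive ground states for the Schr\"odinger-Poisson system with positron-electron interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jin and Seok on radial ground states of the Schr\"odinger-Poisson system with positron-electron interaction and exponent $2<p<5$. A ground state is obtained by minimizing, with no constraint, the maximum of the action along dilations. A single comparison shows both that its components are nonzero and that they coincide when $\mu_{11}=\mu_{22}$. The proof gives positivity for all $2<p<5$ and all $\mu_{ij}>0$, as Jin and Seok conjectured.
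\end{abstract}

\subjclass[2020]{35J50, 35J61, 35Q40}
\keywords{Schr\"odinger-Poisson system; ground state; Pohozaev identity; variational method}

\maketitle

\section{Introduction}

The subject of this paper is the elliptic system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+\lambda u_1+(\mu_{11}\phi_{u_1}-\mu_{12}\phi_{u_2})u_1
=\frac1{2\pi}\int_0^{2\pi}|u_1+e^{i\theta}u_2|^{p-1}(u_1+e^{i\theta}u_2)\,d\theta,\\[3pt]
-\Delta u_2+\lambda u_2+(\mu_{22}\phi_{u_2}-\mu_{12}\phi_{u_1})u_2
=\frac1{2\pi}\int_0^{2\pi}|u_2+e^{i\theta}u_1|^{p-1}(u_2+e^{i\theta}u_1)\,d\theta
\end{cases}
\end{equation}
for $u_1,u_2:\R^3\to\R$, where $\phi_v=(4\pi|\cdot|)^{-1}*v^2$ and $\lambda,\mu_{ij}>0$. It describes standing waves in the formal nonrelativistic limit of the nonlinear Maxwell-Klein-Gordon equations, with $u_1$ and $u_2$ representing the positron and the electron. We refer to \cite{JS} for the model, and to Masmoudi and Nakanishi \cite{MN,MN1} for rigorous limits when the gauge field or the nonlinearity is absent.

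If one component vanishes, \eqref{sys} becomes the scalar Schr\"odinger-Poisson equation. Ruiz \cite{R} solved that equation for $2<p<5$ by minimizing the action on a manifold defined by the Nehari and Pohozaev identities. Jin and Seok \cite{JS} adapted his method to \eqref{sys}, whose Coulomb energy may be negative. They showed that the resulting ground state is positive if $p\ge(\sqrt{73}-2)/3$, using Morse indices, or if $\mu_{11}=\mu_{22}$, using scalar energy levels. They expected both restrictions to be unnecessary. Chen, Kuo and Wu \cite{CKW}, who do not restrict to radial functions, later found positive ground states for $2<p<3$ when $\mu_{11},\mu_{22}$ lie below an explicit threshold and $\mu_{11}\mu_{22}\ge\mu_{12}^2$.

Let $H^1_r$ consist of the real radial functions in $H^1(\R^3)$, and give $\bH=H^1_r\times H^1_r$ the norm $\|u\|^2=\int|\nabla u|^2+\lambda|u|^2$. Integrals without a domain are over $\R^3$, and solutions are understood in the weak sense. Put
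\begin{gather*}
D(f,g)=\iint\frac{f(x)g(y)}{4\pi|x-y|}\,dx\,dy,\qquad D(f)=D(f,f),\\
Q(u)=\mu_{11}D(u_1^2)+\mu_{22}D(u_2^2)-2\mu_{12}D(u_1^2,u_2^2),\\
F(a,b)=\frac1{2\pi(p+1)}\int_0^{2\pi}|a+e^{i\theta}b|^{p+1}\,d\theta .
\end{gather*}
The action of \eqref{sys} is then
\[
I(u)=\frac12\|u\|^2+\frac14Q(u)-\int F(u).
\]

\begin{defn}
We call $u=(u_1,u_2)$ \emph{vectorial} if neither component is the zero function, and \emph{semi-trivial} if exactly one is. The words \emph{nonnegative} and \emph{positive} apply to both components. As in \cite{JS}, a \emph{ground state} is a nonzero radial solution whose action is least among all nonzero radial solutions. The same convention applies to scalar equations.
\end{defn}

The following statement contains the ground state theorem \cite[Theorem 1.3]{JS} and removes its restrictions on positivity.

\begin{thm}\label{main}
Let $2<p<5$ and $\lambda,\mu_{ij}>0$. Then \eqref{sys} has a nonnegative ground state, and every nonnegative ground state is positive. If $\mu_{11}=\mu_{22}$, every nonnegative ground state equals $(U,U)$ for some positive ground state $U$ of
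\begin{equation}\label{scalar}
-\Delta U+\lambda U+(\mu_{11}-\mu_{12})\phi_UU=\frac{c_p}2|U|^{p-1}U,
\qquad c_p=\frac{2^{\frac{p-1}2}}{\pi}\int_0^{2\pi}(1+\cos\theta)^{\frac{p+1}2}d\theta .
\end{equation}
\end{thm}

\begin{rmk}
We minimize $E(u)=\max_{t>0}I(t^2u(t\,\cdot))$ over the open set $\bH\setminus\{0\}$. Since $E$ is dilation invariant, a minimizing sequence may be taken on the unit sphere, and any weak limit turns out to be a minimizer. So we need no a priori estimate, no strong convergence in $\bH$, no constraint manifold and no Lagrange multiplier, and the sign of $Q$ is irrelevant. Comparing $u$ with a constant unit vector times $|u|$ replaces the Morse index computation, the scalar energy comparison and the rigidity argument of \cite{JS}. The Pohozaev identity follows from one commutator, without boundary terms or exponential decay.
\end{rmk}

\begin{rmk}
Several ingredients are borrowed. The dilation is that of Ruiz \cite{R}, and the inf-max formula for the scalar level appears in Azzollini and Pomponio \cite{AP}. Differentiating the fibrewise maximum, and testing a normalized sequence far out along its fibres, are devices from the Nehari method of Szulkin and Weth \cite{SW}, where the fibres are rays. Perera and Silva \cite{PS} study Nehari manifolds built from dilations. The comparison in polar coordinates is due, for a Hartree-Fock type system, to d'Avenia, Maia and Siciliano \cite{AMS}, and a scalar solution of \eqref{sys} is split into two proportional components in \cite{CKW}. Our contribution is to combine these ideas so that the steps listed above disappear.
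\end{rmk}

With little extra work we also recover \cite[Theorem 1.1]{JS}, on the system
\begin{equation}\label{zero}
\begin{cases}
-\Delta u_1+\lambda u_1+(\mu_{11}\phi_{u_1}-\mu_{12}\phi_{u_2})u_1=0,\\
-\Delta u_2+\lambda u_2+(\mu_{22}\phi_{u_2}-\mu_{12}\phi_{u_1})u_2=0.
\end{cases}
\end{equation}
This is not needed for Theorem \ref{main}. We do not discuss \eqref{sys} outside the range $2<p<5$.

\begin{thm}\label{second}
Let $\lambda,\mu_{ij}>0$. If $\mu_{11}\mu_{22}\ge\mu_{12}^2$, the only solution of \eqref{zero} in $H^1\times H^1$ is zero. Otherwise \eqref{zero} has exactly one nonzero nonnegative solution in $\bH$. It is $(V,a_0V)$, where $a_0=\sqrt{\frac{\mu_{11}+\mu_{12}}{\mu_{22}+\mu_{12}}}$ and $V$ is the positive radial solution of
\begin{equation}\label{hartree}
-\Delta V+\lambda V+\frac{\mu_{11}\mu_{22}-\mu_{12}^2}{\mu_{22}+\mu_{12}}\,\phi_VV=0 .
\end{equation}
\end{thm}

Section \ref{structure} introduces $E$ and describes its minimizers. Section \ref{power} shows that a minimizer exists and proves Theorem \ref{main}, using the Pohozaev identity established in Appendix \ref{appendix}. Section \ref{zerosec} contains the proof of Theorem \ref{second}.

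\section{Structure of minimizers in power potential case}\label{structure}

From now on $2<p<5$ and $\lambda,\mu_{ij}>0$. Besides basic Sobolev space theory, the proof of Theorem \ref{main} uses three classical facts.
\begin{itemize}
\item[(F1)] The embedding $H^1_r\subset L^s$ is compact for $2<s<6$ \cite{S}. For $v\in H^1_r$, both $|x|^2v^2$ and $|x|v^2$ are bounded, because
\[
r^2v(r)^2\le2\int_r^\infty|vv'|s^2\,ds,\qquad
r\,v(r)^2\le r\Big(\int_r^\infty|v'|\,ds\Big)^2\le\int_r^\infty|v'|^2s^2\,ds.
\]
\item[(F2)] $D$ is a bounded symmetric bilinear form on $L^{6/5}$, and $D(f)>0$ for $f\ne0$ \cite[Theorems 4.3 and 9.8]{LL}.
\item[(F3)] For $v\in H^1_r$, Newton's theorem \cite[Theorem 9.7]{LL} gives $4\pi\phi_v(x)=\int v(y)^2/\max\{|x|,|y|\}\,dy$. In particular $\phi_v$ and $|x|\phi_v$ are bounded.
\end{itemize}

\subsection{The nonlinear term}
The function $F$ is $C^1$, convex, symmetric, homogeneous of degree $p+1$, and positive away from the origin. The right-hand side of \eqref{sys} is $\nabla F(u)$, since the imaginary parts of its integrands are odd in $\theta$. Hence $I$ is $C^1$ on $\bH$, and by rotation invariance its critical points are the radial solutions of \eqref{sys}. By (F1) and (F2), $Q(u)$ and $\int F(u)$ are continuous along weakly convergent sequences in $\bH$. Thus $I$ is weakly sequentially lower semicontinuous.

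Write $|a+e^{i\theta}b|^2=r+s\cos\theta$ with $r=a^2+b^2$ and $s=2ab$. The function $s\mapsto\int_0^{2\pi}(r+s\cos\theta)^{(p+1)/2}d\theta$ is convex on $[-r,r]$, and the shift $\theta\mapsto\theta+\pi$ shows that it is even. Therefore
\begin{equation}\label{mono}
\text{for fixed $a^2+b^2$, the value $F(a,b)$ is a nondecreasing function of $|ab|$.}
\end{equation}
In particular $F$ is even in each variable. By convexity, $\partial_1F\ge0$ and $\partial_2F\ge0$ on $[0,\infty)^2$.

\begin{lem}\label{positive}
Let $u\in\bH$ be a nonnegative vectorial solution of \eqref{sys} or \eqref{zero}. Then $u_1$ and $u_2$ have positive lower bounds on every ball.
\end{lem}

\begin{proof}
Take $M=\lambda+\mu_{11}\|\phi_{u_1}\|_\infty$. The first equation shows that $g=(-\Delta+M)u_1$ is a nonnegative function in $L^2+L^{(p+1)/p}$, and $g\neq0$ because $u_1\ne0$. So $u_1$ is the convolution of $g$ with the positive kernel $e^{-\sqrt M|x|}/(4\pi|x|)$, which gives the bound. The same argument applies to $u_2$.
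\end{proof}

\subsection{The maximum along dilations}
Let $S_tu(x)=t^2u(tx)$ for $t>0$, and let $q=2p-1>3$. Changing variables gives
\begin{equation}\label{fibre}
I(S_tu)=A(u)\,t^3+B(u)\,t-N(u)\,t^q,
\end{equation}
where
\[
A(u)=\frac12\int|\nabla u|^2+\frac14Q(u),\qquad B(u)=\frac\lambda2\int|u|^2,\qquad N(u)=\int F(u).
\]

\begin{lem}\label{envelope}
For $u\in\bH\setminus\{0\}$, the function $t\mapsto I(S_tu)$ has exactly one critical point $\tau(u)>0$, which is its maximum point. The functional
\[
E(u)=\max_{t>0}I(S_tu)
\]
is positive and $C^1$ on $\bH\setminus\{0\}$, and $E(S_tu)=E(u)$. If $\tau(u)=1$, then $E(u)=I(u)$ and $E'(u)=I'(u)$.
\end{lem}

\begin{proof}
We have $B,N>0$. Whatever the sign of $A$, the function
\[
t^{-2}\frac{d}{dt}I(S_tu)=3A+Bt^{-2}-qNt^{q-3}
\]
has negative derivative and runs from $+\infty$ to $-\infty$. It therefore has a single zero $\tau$, and $\tau$ is a $C^1$ function of $(A,B,N)$ by the implicit function theorem. So $E=A\tau^3+B\tau-N\tau^q$ is $C^1$. When we differentiate it, the coefficient of $\tau'$ vanishes, and
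\[
E'=\tau^3A'+\tau B'-\tau^qN'.
\]
For $\tau=1$ this is $I'$. Finally, $E>0$ because \eqref{fibre} is positive for small $t$, and the invariance follows from $S_sS_t=S_{st}$.
\end{proof}

\subsection{Vectoriality and rigidity}

\begin{prop}\label{shape}
A minimizer $u$ of $E$ on $\bH\setminus\{0\}$ is vectorial. If $\mu_{11}=\mu_{22}$, then $u_1^2=u_2^2$.
\end{prop}

\begin{proof}
Let $\rho=|u|$, so that $\rho\in H^1_r$ and $|\nabla\rho|\le|\nabla u|$. We claim that for a unit vector $e\in\R^2$,
\begin{equation}\label{compare}
|u_1u_2|\le|e_1e_2|\rho^2\ \text{ a.e.}\quad\Longrightarrow\quad Q(u)\le Q(\rho e).
\end{equation}
Indeed, $B(\rho e)=B(u)$, and $N(\rho e)\ge N(u)$ by \eqref{mono}. If $Q(\rho e)<Q(u)$, then also $A(\rho e)<A(u)$. By \eqref{fibre}, $I(S_t(\rho e))<I(S_tu)\le E(u)$ for every $t$. Choosing $t=\tau(\rho e)$ gives $E(\rho e)<E(u)$, which is impossible.

If $u$ were semi-trivial, \eqref{compare} would apply to every $e$. But for $e_1^2=\frac{\mu_{22}}{\mu_{11}+\mu_{22}}$ and $e_2^2=\frac{\mu_{11}}{\mu_{11}+\mu_{22}}$,
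\[
Q(\rho e)\le(\mu_{11}e_1^4+\mu_{22}e_2^4)D(\rho^2)=\frac{\mu_{11}\mu_{22}}{\mu_{11}+\mu_{22}}D(\rho^2)<\min\{\mu_{11},\mu_{22}\}D(\rho^2)\le Q(u).
\]
Hence $u$ is vectorial.

The vector $e=(1,1)/\sqrt2$ always satisfies the hypothesis of \eqref{compare}. If $\mu_{11}=\mu_{22}$, then for this $e$,
\[
Q(u)=\frac{\mu_{11}-\mu_{12}}2D(\rho^2)+\frac{\mu_{11}+\mu_{12}}2D(u_1^2-u_2^2)
=Q(\rho e)+\frac{\mu_{11}+\mu_{12}}2D(u_1^2-u_2^2).
\]
So $D(u_1^2-u_2^2)\le0$, and $u_1^2=u_2^2$ by (F2).
\end{proof}

\section{Power potential case with $2<p<5$}\label{power}

\subsection{Construction of a ground state}

\begin{prop}\label{exist}
The infimum $m$ of $E$ on $\bH\setminus\{0\}$ is attained. The system \eqref{sys} has a ground state, and its ground states are exactly the minimizers $w$ of $E$ with $\tau(w)=1$.
\end{prop}

\begin{proof}
For $u\ne0$, the quantity $\|S_tu\|^2=t^3\int|\nabla u|^2+t\lambda\int|u|^2$ takes every positive value. By dilation invariance there is thus a minimizing sequence with $\|u_n\|=1$. We may assume that $u_n\rightharpoonup w$ in $\bH$, and then $S_tu_n\rightharpoonup S_tw$ for each fixed $t$. Since $I(S_tu_n)\le E(u_n)$,
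\begin{equation}\label{key}
I(S_tw)\le\liminf_{n\to\infty}I(S_tu_n)\le m\qquad\text{for all }t>0.
\end{equation}
If $w=0$, then $Q(S_tu_n)\to0$ and $N(S_tu_n)\to0$. The middle term of \eqref{key} then equals $\liminf\frac12\|S_tu_n\|^2$, which is at least $t/2$ for $t\ge1$. This contradicts \eqref{key} for large $t$. Hence $w\ne0$, and \eqref{key} says that $E(w)=m$.

Replacing $w$ by $S_{\tau(w)}w$, we get a minimizer with $\tau(w)=1$. By Lemma \ref{envelope}, every such minimizer satisfies $I'(w)=E'(w)=0$ and $I(w)=m$. On the other hand, every nonzero solution $u\in\bH$ has $\tau(u)=1$ by Proposition \ref{pohozaev}, so $I(u)=E(u)\ge m$. Thus $m$ is the least action of a nonzero radial solution, and the characterization follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Passing from $w$ to $(|w_1|,|w_2|)$ changes none of $A$, $B$, $N$, and hence neither $E$ nor $\tau$. So Proposition \ref{exist} provides a nonnegative ground state. Any nonnegative ground state $w$ minimizes $E$. It is vectorial by Proposition \ref{shape} and positive by Lemma \ref{positive}.

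Suppose that $\mu_{11}=\mu_{22}$. Then $w=(U,U)$ by Proposition \ref{shape}. We have $F(a,a)=\frac{c_p}{p+1}|a|^{p+1}$, so by symmetry $\partial_1F(a,a)=\partial_2F(a,a)=\frac{c_p}2|a|^{p-1}a$. Consequently a function $v\in H^1_r$ solves \eqref{scalar} if and only if $(v,v)$ solves \eqref{sys}, and the action of $v$ for \eqref{scalar} is $\frac12I(v,v)$. Therefore $U$ solves \eqref{scalar} and has the least action among its nonzero radial solutions. \qed

\section{Classification in zero potential case}\label{zerosec}

To prove Theorem \ref{second} we use the uniqueness theorem of Lieb \cite{L} (see also \cite[Lemma 9]{Le}), as Jin and Seok do: \emph{for $\lambda,\gamma>0$, the equation $-\Delta V+\lambda V=\gamma\phi_VV$ has exactly one positive solution in $H^1_r$.} We reduce \eqref{zero} to this equation by exchanging trial functions, in the manner of Hohenberg and Kohn \cite{HK}. This is a form of the Picone argument in \cite{JS} that needs no exponential bounds.

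\begin{proof}[Proof of Theorem \ref{second}]
Testing \eqref{zero} with $u$ gives $\|u\|^2+Q(u)=0$. We have $Q(u)\ge0$ if one component vanishes and, by the Cauchy-Schwarz inequality for $D$, also if $\mu_{11}\mu_{22}\ge\mu_{12}^2$. This proves the first assertion and excludes semi-trivial solutions.

Now let $u\in\bH$ be a nonzero nonnegative solution. Put $W_1=\mu_{11}\phi_{u_1}-\mu_{12}\phi_{u_2}$ and $W_2=\mu_{22}\phi_{u_2}-\mu_{12}\phi_{u_1}$, which are bounded, and let
\[
L_i(\zeta)=\int|\nabla\zeta|^2+(\lambda+W_i)\zeta^2 .
\]
For $\zeta\in C_c^\infty$, Lemma \ref{positive} allows us to test the $i$-th equation with $\zeta^2/u_i$. This gives $L_i(\zeta)=\int|\nabla\zeta-\zeta\nabla u_i/u_i|^2$, so $L_i\ge0$ on $H^1$ by density. Set $v=u_2/a_0$. Then $L_1(u_1)=L_2(v)=0$ and $W_1-W_2=(\mu_{11}+\mu_{12})(\phi_{u_1}-\phi_v)$. Hence
\[
0\le L_1(v)+L_2(u_1)=\int(W_1-W_2)(v^2-u_1^2)=-(\mu_{11}+\mu_{12})D(u_1^2-v^2),
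\]
and $u_2=a_0u_1$. For a pair $(V,a_0V)$, each equation of \eqref{zero} is equivalent to \eqref{hartree}. Lieb's theorem now gives both existence and uniqueness.
\end{proof}

\appendix
\section{Pohozaev's identity}\label{appendix}

Formally, the identity says that the action of a solution is stationary under dilations, an observation going back to Derrick \cite{De}. In the present setting this can be justified directly.

\begin{prop}\label{pohozaev}
If $u\in\bH$ solves \eqref{sys}, then $\frac{d}{dt}I(S_tu)\big|_{t=1}=0$.
\end{prop}

\begin{proof}
Write the system as $(-\Delta+\lambda)u=h$, where $|h|\le C(\phi_{u_1}+\phi_{u_2})|u|+C|u|^p$. By (F1),
\[
|x||u|^p\le|x||u|^2+|x||u|^5\le C(|u|+|u|^3).
\]
Together with (F3) and $u\in L^2\cap L^6$, this gives $|x|h\in L^2$. Hence, as tempered distributions,
\[
(-\Delta+\lambda)(x_ku)=x_kh-2\partial_ku\in L^2,\qquad k=1,2,3,
\]
and the Fourier transform shows that $x_ku\in H^2$. It follows that the radial function
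\[
z=2u+x\cdot\nabla u=\sum_{k=1}^3\partial_k(x_ku)-u
\]
belongs to $\bH$. Since $u$ is locally absolutely continuous along rays away from the origin,
\[
S_tu-u=\int_1^tS_sz\,\frac{ds}{s}.
\]
The map $s\mapsto S_sz$ is continuous into $\bH$. So $t\mapsto S_tu$ is differentiable in $\bH$, with derivative $z$ at $t=1$. By the chain rule, $\frac{d}{dt}I(S_tu)\big|_{t=1}=I'(u)z=0$.
\end{proof}

\end{document}
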